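\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Optimal Gaussian decay in every dimension]{Optimal Gaussian decay for the harmonic oscillator in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Vemuri's conjecture in every dimension, with the best constant: if $|f|$ and $|\widehat f|$ are at most $e^{-a\pi|x|^2}$ on $\R^d$, where $a=\tanh(2\alpha)$, then the harmonic oscillator evolution of $f$ satisfies
\[
|\Phi_f(x,t)|\le \big(1-\sqrt{1-a^2}\,\big)^{-d/4}\,e^{-\tanh(\alpha)\pi|x|^2}.
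\]
We also obtain the optimal exponent at each individual time, as conjectured by Kulikov, Oliveira and Ramos, and the sharp decay of the Hermite projections of $f$. The proofs use the Phragm\'en--Lindel\"of principle for heat extensions with a varying complex time.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f\in L^2(\R^d)$ and its Fourier transform obey the bounds
\begin{equation}\label{eq:hardy}
|f(x)|\le Ce^{-a\pi|x|^2},\qquad |\widehat f(\xi)|\le Ce^{-b\pi|\xi|^2},
\end{equation}
with $a,b>0$. \emph{Hardy's uncertainty principle} \cite{Hardy} forces $f$ to vanish when $ab>1$, and to be a Gaussian when $ab=1$. In the \emph{subcritical} range $ab<1$ there are many such functions, and one may ask how much of their decay survives under the harmonic oscillator
\begin{equation}\label{eq:osc}
i\partial_t\Phi_f=(\Delta-4\pi^2|x|^2)\Phi_f,\qquad \Phi_f(\cdot,0)=f.
\end{equation}

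For $d=1$ and $a=b=\tanh(2\alpha)$, Vemuri \cite{Vemuri} showed that the $k$-th Hermite coefficient of $f$ is $O(k^{-1/4}e^{-\alpha k})$. He deduced that $|\Phi_f(x,t)|\ll e^{-\gamma\pi|x|^2}$ for each $\gamma<\tanh(\alpha)$, and conjectured that $\gamma=\tanh(\alpha)$ is admissible. Kulikov, Oliveira and Ramos \cite{KOR} considered the conjecture in all dimensions and proved it for $t\notin\frac1{16}+\frac18\Z$. These exceptional times are exactly those at which the exponent is attained. Radchenko and Ramos \cite{RR} settled the case $d=1$ by combining Vemuri's coefficient bound with a sharp estimate for sums of Hermite functions. Recently Chaurasia \cite{Ch} extended both results to $a\ne b$, again with exceptional times when $d\ge2$.

Our first result proves the conjecture for all $d$ and $t$, and identifies the best constant.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\alpha>0$ and $a=\tanh(2\alpha)$. If $|f(x)|\le e^{-a\pi|x|^2}$ and $|\widehat f(\xi)|\le e^{-a\pi|\xi|^2}$ on $\R^d$, then
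\[
|\Phi_f(x,t)|\le\big(1-\sqrt{1-a^2}\,\big)^{-d/4}\,e^{-\tanh(\alpha)\pi|x|^2}
\]
for all $x\in\R^d$ and $t\in\R$. Both the exponent and the constant are best possible.
\end{theorem}

At other times one expects faster decay. Set $e_a(x)=e^{a\pi|x|^2}$ and
\[
\Omega_{a,b}(t)=\frac{ab}{b\cos^2(4\pi t)+a\sin^2(4\pi t)+\sqrt{ab(1-ab)}\,|\sin(8\pi t)|}.
\]
This rate comes from the weighted $L^2$ estimate of Escauriaza, Kenig, Ponce and Vega \cite[Theorem~3]{EKPV}. Passing to pointwise bounds as in \cite{KOR,Ch} costs an $\varepsilon$ in the exponent. The absence of this loss is \cite[Conjecture~3.4]{KOR} for $a=b$, and an extension to $a\neq b$ is proposed in \cite{Ch}.\footnote{Those papers write the rate in terms of $\tan(4\pi t)$. We have normalized it so that $\Omega_{a,b}(0)=a$ and made it even in $t$, as time reversal requires.} Even for $d=1$, the conjecture appears to have been known only for special superpositions of Gaussians. It is the case $p=\infty$ of the next theorem.

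\begin{theorem}\label{thm:time}
Let $d\ge1$, $1\le p\le\infty$, and $a,b>0$ with $ab<1$. Then, for all $f\in L^2(\R^d)$ and $t\in\R$,
\[
\|e_{\Omega_{a,b}(t)}\Phi_f(\cdot,t)\|_p\le C_{a,b,d}\max\big(\|e_af\|_p,\|e_b\widehat f\,\|_p\big).
\]
There is no $t$ at which $\Omega_{a,b}(t)$ can be replaced by a larger number. If $a=b$ and $p=\infty$, the constant can be taken to be $(4/a)^{d/2}$.
\end{theorem}

Since $|\widehat{\Phi_f}(\cdot,t)|=|\Phi_f(\cdot,t-\frac18)|$, the Fourier transform of the solution decays at the rate $\Omega_{b,a}(t)$. Minimizing in $t$ gives the uniform exponent $\frac12\big(\frac1a+\frac1b-\sqrt{(\frac1a+\frac1b)^2-4}\,\big)$ of \cite{Ch}, now without exceptional times. For $a=b$ and $p=\infty$, the two theorems place the best constant in Theorem~\ref{thm:time} between $(1-\sqrt{1-a^2})^{-d/4}\ge a^{-d/2}$ and $(4/a)^{d/2}$. We have not determined its exact value.

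The same method gives the analogue for $d\ge2$ of the coefficient bound on which \cite{RR} relies. Let $P_k$ be the projection onto the eigenspace of $-\Delta+4\pi^2|x|^2$ with eigenvalue $2\pi(2k+d)$. Garg and Thangavelu \cite{GT} proved that $\|P_kf\|_2\ll k^{(d-2)/4}e^{-\alpha k}$ for $O(d)$-finite functions satisfying \eqref{eq:hardy} with $a=b=\tanh(2\alpha)$, and expected the finiteness assumption to be unnecessary. Their exponential rate does hold in general, but the power of $k$ changes.

\begin{theorem}\label{thm:hermite}
Let $d\ge2$, and let $f$ satisfy \eqref{eq:hardy} with $a=b=\tanh(2\alpha)$. Then
\[
\|P_kf\|_2\ll k^{(d-1)/4}e^{-\alpha k},\qquad k\ge1.
\]
If $(d-1)/4$ is replaced by any smaller number, this fails for some such $f$.
\end{theorem}

The main tool is Proposition~\ref{prop:sector} below. It joins the heat extensions of $f$ and $\widehat f$, each divided by a complex Gaussian, into one holomorphic function on a sector. Such gluing goes back to Hardy's second proof of his theorem, and appears for the heat flow in work of Fern\'andez-Bertolin and Malinnikova \cite{FBM}. Vemuri \cite{Vemuri} applied the Phragm\'en--Lindel\"of principle to the Bargmann transform, which corresponds to one fixed heat time. Here the heat time varies holomorphically over the sector, in the spirit of Stein's interpolation of analytic families \cite{Stein}. This lets us reach $\Phi_f(x,t)$ itself, with no Hermite series to sum.

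\subsection*{Notation}
We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and write $y^2=\sum y_j^2$ for $y\in\C^d$. The notation $A\ll B$ means $A\le CB$, where $C$ may depend on the fixed parameters, such as $a$ and $d$. We write $A\asymp B$ if $A\ll B\ll A$. For $0<a<1$ we set
\[
a=\sin\phi,\quad 0<\phi<\tfrac\pi2,\qquad \rho=\cos\phi,\qquad \omega=e^{i\phi},\qquad z=-i\omega=a-i\rho .
\]
If $a=\tanh(2\alpha)$, then $\tanh(\alpha)=(1-\rho)/a=a/(1+\rho)$ and $e^{-2\alpha}=(1-a)/\rho$.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:time} and \ref{thm:hermite}}

\subsection{Continuation to a sector}
For real $c$ and $s\ne0$ let
\[
U_{c,s}f(x)=|s|^{-d/2}\int_{\R^d}f(y)e^{\pi i(c|y|^2-2x\cdot y)/s}\,dy .
\]
By Mehler's formula, $|\Phi_f(x,t)|=|U_{c,s}f(x)|$ with $c=\cos(4\pi t)$ and $s=-\sin(4\pi t)$. When $cs=0$, the function $|\Phi_f(x,t)|$ equals $|f(\pm x)|$ or $|\widehat f(\pm x)|$, and there is nothing to prove. The substitutions $x\to-x$ and $f\to\overline f$ reduce the remaining cases to $c,s>0$, which we assume from now on. Our extremal examples come from the formula
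\begin{equation}\label{eq:gauss}
f=e^{-\pi\zeta|x|^2}\quad\Longrightarrow\quad |U_{c,s}f(x)|=|c+i\zeta s|^{-d/2}\exp\Big(-\frac{\pi|x|^2\Re\zeta}{|c+i\zeta s|^2}\Big).
\end{equation}

Let $S=\{w\ne0:0\le\arg w\le\phi\}$. Suppose that $G$ is holomorphic near $S$, that $|G(w)|\le Ce^{C(|w|^2+|w|^{-2})}$ on $S$, and that $|G(r)|\le M_0$ and $|G(\omega r)|\le M_1$ for all $r>0$. Then
\begin{equation}\label{eq:PL}
|G(w)|\le M_0^{1-\vartheta}M_1^{\vartheta},\qquad \vartheta=\frac{\arg w}{\phi},\quad w\in S.
\end{equation}
This is the Phragm\'en--Lindel\"of three lines theorem in the variable $\log w$. The growth is admissible because $2<\pi/\phi$.

Finally, let $Q=\{q:\Re q>0\}\cup\{q:\Re(\omega^2q)>0\}$, that is, the sector $-\frac\pi2-2\phi<\arg q<\frac\pi2$. Note that $\sigma/w^2\in Q$ whenever $\Re\sigma>0$ and $w\in S$.

\begin{proposition}\label{prop:sector}
Let $0<a<1$, $1\le p\le\infty$ and $M=\max(\|e_af\|_p,\|e_a\widehat f\,\|_p)<\infty$. There is a holomorphic function $R$ on $Q\times\C^d$ with the following properties, where
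\[
\Psi(w,\sigma,x)=R(\sigma/w^2,x/w),\qquad w\in S,\quad \Re\sigma>0,\quad x\in\C^d.
\]
\begin{enumerate}
\item[(i)] Let $r>0$ and $\eta\in\R^d$. For $w=r$ (upper sign) and $w=\omega r$ (lower sign),
\[
\|\Psi(w,\sigma,\cdot+i\eta)\|_{L^p(\R^d)}\le Mr^{d/p}\Big(\frac{|\sigma\pm ir^2|}{\Re\sigma}\Big)^{d/2}e^{2\pi\rho|\eta|^2/\Re\sigma}.
\]
If $p=2$ and $\eta=0$, the norm is at most $Mr^{d/2}$.
\item[(ii)] If $|\arg\sigma|\le\frac\pi2-\delta$ with $\delta>0$, then
\[
|\Psi(w,\sigma,x)|\le C_\delta M\Big(\frac{|\sigma|}{|w|^2}+\frac{|w|^2}{|\sigma|}\Big)^{d}e^{C_\delta|x|^2/|\sigma|}.
\]
\item[(iii)] Let $c,s>0$, $D=c+\omega s$ and $\widetilde D=c-\overline\omega s$. Then, for $x\in\R^d$,
\[
|R(-i\widetilde D/D,\,x/D)|=|D|^{d/2}e^{a\pi|x|^2/|D|^2}\,|U_{c,s}f(x)| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Re\tau>0$ and $y\in\C^d$, consider the heat extension
\[
H_\tau g(y)=\tau^{-d/2}\int_{\R^d}g(x)e^{-\pi(x-y)^2/\tau}\,dx .
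\]
Completing the square shows that the kernel has modulus
\begin{equation}\label{eq:kernel}
|\tau|^{-d/2}\,e^{\pi|\Im y|^2/\Re\tau}\,e^{-\pi\Re(1/\tau)|x-x_0|^2},\qquad x_0=\Re y+\frac{\Im\tau}{\Re\tau}\Im y .
\end{equation}
Young's inequality therefore gives
\begin{equation}\label{eq:young}
\|H_\tau g(\cdot+i\eta)\|_p\le(|\tau|/\Re\tau)^{d/2}e^{\pi|\eta|^2/\Re\tau}\|g\|_p .
\end{equation}
Moreover, $H_\tau$ is a contraction on $L^2(\R^d)$, since its multiplier is $e^{-\pi\tau|\xi|^2}$.

Put $g_1=e^{\pi z|x|^2}f$ and $g_2=e^{\pi\overline z|x|^2}\widehat f$, so that $\|g_j\|_p\le M$. With
\[
\tau=\frac{q+i}{2\rho},\qquad \tau'=\frac{\omega^2q-i}{2\rho}=z-z^2\tau,
\]
we define
\begin{equation}\label{eq:R}
R(q,y)=\begin{cases}H_\tau g_1(y),&\Re q>0,\\ z^{d/2}H_{\tau'}g_2(\omega y),&\Re(\omega^2q)>0.\end{cases}
\end{equation}
The two half-planes have connected intersection, so it suffices to check that the definitions agree for $q$ near $\overline\omega$. There $\tau$ is near $1/(1+z)$, and $\mu=1/\tau-z$ is near $1$. By Parseval's formula,
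\begin{align}
H_\tau g_1(y)&=\tau^{-d/2}e^{-\pi y^2/\tau}\int f(x)e^{-\pi\mu|x|^2+2\pi x\cdot y/\tau}\,dx\label{eq:expand}\\
&=(\tau\mu)^{-d/2}\int g_2(\xi)\exp\Big(-\pi\overline z|\xi|^2-\frac{\pi y^2}{\tau}+\frac{\pi(y/\tau+i\xi)^2}{\mu}\Big)\,d\xi.\notag
\end{align}
Since $\tau\mu=\tau'/z$, the last exponent equals $-\pi(\xi-\omega y)^2/\tau'$, and the definitions agree.

On the two sides of $S$, formula \eqref{eq:R} reads
\[
\Psi(r,\sigma,x)=H_{\frac{\sigma+ir^2}{2\rho r^2}}g_1(x/r),\qquad
\Psi(\omega r,\sigma,x)=z^{d/2}H_{\frac{\sigma-ir^2}{2\rho r^2}}g_2(x/r).
\]
Hence (i) follows from \eqref{eq:young} and the contraction property.

In (ii), the point $q=\sigma/w^2$ stays in a closed subsector of $Q$. Thus one of $\tau,\tau'$ has real part $\gg_\delta|q|$, and both have modulus $\ll1+|q|$. We use the corresponding line of \eqref{eq:R} and apply H\"older's inequality with \eqref{eq:kernel}. This proves (ii), since $|x/w|^2/|q|=|x|^2/|\sigma|$.

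For (iii), take $q=-i\widetilde D/D$ and $y=x/D$. Then $\tau=is/D$ has positive real part, so the first line of \eqref{eq:expand} is valid. It gives the claim, because $\mu=-ic/s$, $y/\tau=-ix/s$ and $\Re(y^2/\tau)=-a|x|^2/|D|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use Proposition~\ref{prop:sector} with $p=\infty$, $M\le1$ and $c^2+s^2=1$. In this case $|D|^2=1+2\rho cs$ and $|\widetilde D|^2=1-2\rho cs$. We shall choose $\sigma=\sigma(w)$ so that the quotient in (i) is, on both sides of $S$, the modulus of one holomorphic function. Set
\[
\gamma=\frac{2i\rho cs}{\omega c^2-\overline\omega s^2}=\frac{2\rho cs}{a-i\rho(c^2-s^2)},\qquad \beta=i+\frac sc\,\gamma .
\]
Using $1+\overline\omega^2=2\rho\overline\omega$ and $a^2+\rho^2(c^2-s^2)^2=1-4\rho^2c^2s^2$, we find
\begin{equation}\label{eq:gamma}
\overline\omega^2\beta=-i+\frac cs\,\gamma,\qquad \Re\gamma>0,\qquad \frac{|\gamma|}{\Re\gamma}=\frac{|D||\widetilde D|}{a}.
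\end{equation}
Now define
\[
V(w)=\gamma w^2+\beta,\qquad \sigma(w)=\frac{w^2}{V(w)} .
\]
For $w\in S$, the number $1/\sigma(w)=\gamma+\beta/w^2$ lies in the convex cone generated by $\gamma$, $\beta$ and $\overline\omega^2\beta$, all of which have positive real part. Hence $\sigma(w)$ stays in a closed subsector of the right half-plane, and $1/|\sigma(w)|\asymp1+|w|^{-2}$.

At $w=r$ we have $V-i=\gamma(r^2+s/c)$, and so
\[
\frac{|\sigma+ir^2|}{\Re\sigma}=|V|\,\frac{|V-i|}{\Re(V-i)}=|V|\,\frac{|\gamma|}{\Re\gamma}.
\]
At $w=\omega r$ we have $\sigma=r^2/(\overline\omega^2V)$, and $\overline\omega^2V+i=\gamma(r^2+c/s)$ by \eqref{eq:gamma}. In the same way,
\[
\frac{|\sigma-ir^2|}{\Re\sigma}=|V|\,\frac{|\gamma|}{\Re\gamma}.
\]

Let $w_0=e^{i\phi/2}$. Since $(\omega c+s)\widetilde D=\omega c^2-\overline\omega s^2$, we get
\[
V(w_0)=i+\frac{2i\rho s}{\widetilde D}=\frac{iD}{\widetilde D},\qquad
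\Re\sigma(w_0)=\frac{\Im(\omega\widetilde D\overline D)}{|D|^2}=\frac a{|D|^2}.
\]
Fix $x\in\R^d$, and choose $\xi,\eta\in\R^d$ so that $X(w)=\xi+i\sigma(w)\eta$ satisfies $X(w_0)=w_0x/D$. As $\Im X=\eta\Re\sigma$ and $\Im(w_0\overline D)=(c-s)\sin(\phi/2)$, this requires
\[
\eta=\frac{(c-s)\sin(\phi/2)}{a}\,x,\qquad\text{so that}\qquad 2\rho|\eta|^2=\frac{\rho(1-\rho)(1-2cs)}{a^2}\,|x|^2 .
\]
With any holomorphic branch of $V^{-d/2}$, consider
\[
G(w)=V(w)^{-d/2}\,e^{-2\pi\rho|\eta|^2\sigma(w)}\,\Psi\big(w,\sigma(w),X(w)\big).
\]
Since $\sigma$ and $X$ are bounded, (ii) shows that $G$ has admissible growth. By (i) and the computations above, $|G|\le(|D||\widetilde D|/a)^{d/2}$ on both sides of $S$. By \eqref{eq:PL} the same bound holds at $w_0$, which means that
\[
|R(-i\widetilde D/D,\,x/D)|\le\Big(\frac{|D|^2}{a}\Big)^{d/2}\exp\Big(\frac{\pi\rho(1-\rho)(1-2cs)}{a|D|^2}|x|^2\Big).
\]
We insert this into (iii) and use the identity $a^2-\rho(1-\rho)(1-2cs)=(1-\rho)|D|^2$. The result is
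\[
|U_{c,s}f(x)|\le\Big(\frac{1+2\rho cs}{a^2}\Big)^{d/4}e^{-\pi|x|^2(1-\rho)/a}\le(1-\rho)^{-d/4}e^{-\tanh(\alpha)\pi|x|^2},
\]
as required.

To see that this is sharp, take $c=s=1/\sqrt2$ and $\zeta=a\pm i\rho$ in \eqref{eq:gauss}. Both Gaussians satisfy the hypothesis, and $|c+i\zeta s|^2=1\mp\rho$. The first attains the constant $(1-\rho)^{-d/4}$ at $x=0$. The second decays exactly at the rate $a/(1+\rho)=\tanh(\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm:time}}
Suppose first that $a=b$. In the notation of Proposition~\ref{prop:sector}, we claim that for all $c,s>0$,
\begin{equation}\label{eq:claim}
\|e_{a/|D|^2}\,U_{c,s}f\|_p\le M|D|^{d/p}\Big(\frac4{a(c+s)}\Big)^{d/2}.
\end{equation}
By homogeneity we may take $c=\cos\theta$ and $s=\sin\theta$. The group law for \eqref{eq:osc} gives $|U_{c,s}f|=|U_{s,c}g|$, where $g$ is the complex conjugate of $\widehat f$. We may therefore also assume that $0<\theta\le\pi/4$.

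This time we work at the point $D\in S$, with the constant
\[
\sigma=-iD\widetilde D=a\sin2\theta-i\cos2\theta,
\]
for which $\Psi(D,\sigma,x)=R(-i\widetilde D/D,x/D)$. The function $L(w)=w^2-e^{-2i\theta}$ has no zeros in $S$, and for $r>0$ we have
\begin{align*}
|\sigma+ir^2|&\le|L(r)|,\\
|\sigma-ir^2|&\le|r^2+e^{2i\theta}|\le\frac cs\,|r^2-e^{2i\theta}|\le\frac cs\,|L(\omega r)| .
\end{align*}
The last step holds because $\cos(2\theta+2\phi)\le\cos2\theta$. For $\chi\in C_c(\R^d)$ with $\|\chi\|_{p'}\le1$, we apply \eqref{eq:PL} to
\[
G(w)=w^{-d/p}L(w)^{-d/2}\int_{\R^d}\Psi(w,\sigma,x)\chi(x)\,dx,
\]
using (i) on the boundary and (ii) for the growth. Taking the supremum over $\chi$ gives
\begin{equation}\label{eq:almost}
\|\Psi(D,\sigma,\cdot)\|_p\le M|D|^{d/p}\Big(\frac{|L(D)|\,(c/s)^{\vartheta}}{2acs}\Big)^{d/2},\qquad\vartheta=\frac{\arg D}{\phi}.
\end{equation}

It remains to estimate the numerator. We have $L(D)=s(\omega+i)\big(2c+s(\omega-i)\big)$ and
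\[
|2c+s(\omega-i)|^2=4c^2+4\rho cs+(2-2a)s^2\le4|D|^2,
\]
so $|L(D)|\le4s|D|$. Next, $\psi=\arg D$ satisfies $\sin\psi/\sin(\phi-\psi)=s/c\le1$. Since $u^{-1}\sin u$ decreases on $(0,\frac\pi2)$, it follows that $\psi/(\phi-\psi)\le s/c$, that is, $\vartheta\le s/(c+s)$. Hence
\[
(c/s)^\vartheta\le1+\vartheta(c/s-1)\le\frac{2c}{c+s}.
\]
These bounds, \eqref{eq:almost} and (iii) prove \eqref{eq:claim}. When $c^2+s^2=1$ we have $c+s\ge1$, $|D|\le\sqrt2$ and $a/|D|^2=\Omega_{a,a}(t)$. This is the theorem for $a=b$, with the stated constant.

In general, let $\lambda=(b/a)^{1/4}$ and $f_\lambda(x)=\lambda^{d/2}f(\lambda x)$. Then $f_\lambda$ satisfies the hypothesis with both exponents equal to $\sqrt{ab}$, and $U_{c,s}f=U_{\lambda c,\,s/\lambda}f_\lambda$. Applying \eqref{eq:claim} to $f_\lambda$ yields the exponent
\[
\frac{\sqrt{ab}}{\lambda^2c^2+\lambda^{-2}s^2+2\sqrt{1-ab}\,cs}=\Omega_{a,b}(t),
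\]
with a constant that is bounded uniformly in $t$ and $p$.

Finally, take $\zeta=a-i\sqrt{a(1-ab)/b}$ in \eqref{eq:gauss}. Then $\Re(1/\zeta)=b$, and the rate of decay is exactly $\Omega_{a,b}(t)$. This proves optimality for $p=\infty$. For $p<\infty$, use the same example with $a+\varepsilon$ and $b+\varepsilon$, and let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:hermite}}
We begin with an estimate in which no Gaussian weights appear.

\begin{lemma}\label{lem:dilation}
For $d\ge2$ and $k\ge1$ we have $\|P_kF\|_2\ll k^{-1/4}\big(\|F\|_2+\|x\cdot\nabla F\|_2\big)$.
\end{lemma}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $m$, and put $\kappa=m+d/2$. Let $h_j$ be the $L^2$ normalization of $Y(x)L_j^{\kappa-1}(2\pi|x|^2)e^{-\pi|x|^2}$, which lies in the range of $P_{m+2j}$. The recurrences for the Laguerre polynomials give
\[
(x\cdot\nabla+\tfrac d2)h_j=\ell_jh_{j+1}-\ell_{j-1}h_{j-1},\qquad \ell_j=\sqrt{(j+1)(j+\kappa)} .
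\]
Write $F_j=\langle F,h_j\rangle$, $K_j=\langle(x\cdot\nabla+\frac d2)F,h_j\rangle$ and $N^2=\sum_j(|F_j|^2+|K_j|^2)$. It suffices to show that $|F_n|\ll k^{-1/4}N$ when $k=m+2n$, uniformly in $Y$. The lemma then follows by summing the squares over an orthogonal basis of harmonics.

Since $x\cdot\nabla+\frac d2$ is skew-symmetric, $\ell_jF_j=\ell_{j+1}F_{j+2}+K_{j+1}$. As $\ell_j$ is increasing and $\ell_{j-1}\ell_{j+1}\le\ell_j^2$, we deduce that
\[
\sqrt{\ell_{j-1}}\,|F_j|\le\sqrt{\ell_{j+1}}\,|F_{j+2}|+|K_{j+1}|/\sqrt{\ell_j},\qquad j\ge1 .
\]
Suppose that $n\ge1$. Then $\sqrt{jk/2}\le\ell_{j-1}\ll k$ for $n\le j\le3k$. Choose $0\le J<k$ with $|F_{n+2J}|^2\le N^2/k$, and iterate the last inequality $J$ times. By Cauchy--Schwarz,
\[
k^{1/4}|F_n|\ll\sqrt k\,|F_{n+2J}|+N\Big(\sum_{1\le j\le3k}(jk)^{-1/2}\Big)^{1/2}\ll N .
\]
The case $n=0$ follows from the case $n=2$, because $|F_0|\le2|F_2|+|K_1|/\sqrt k$.
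\end{proof}

\emph{The upper bound.} We use Proposition~\ref{prop:sector} with $p=2$. Let $\sigma>0$. Testing against $\chi\in C_c(\R^d)$ as before, we obtain from (i), (ii) and \eqref{eq:PL} that $\|\Psi(w,\sigma,\cdot)\|_2\le M|w|^{d/2}$ on all of $S$. Cauchy's estimate at $w_0=e^{i\phi/2}$ then gives $\|\partial_w\Psi(w_0,\sigma,\cdot)\|_2\ll M$, uniformly in $\sigma$.

By \eqref{eq:R}, the function $u_\sigma=\Psi(w_0,\sigma,\cdot)$ solves the heat equation $\partial_\sigma u_\sigma=\Delta u_\sigma/(8\pi\rho)$. As it is bounded in $L^2$, we have $u_\sigma=H_{\sigma/2\rho}F_*$ for some $F_*$ with $\|F_*\|_2\le M$. Differentiating $\Psi(\lambda w,\lambda^2\sigma,\lambda x)=\Psi(w,\sigma,x)$ at $\lambda=1$ gives
\[
x\cdot\nabla u_\sigma=-w_0\,\partial_w\Psi(w_0,\sigma,\cdot)-\frac{\sigma}{4\pi\rho}\Delta u_\sigma .
\]
Letting $\sigma\to0$ in the sense of distributions, we conclude that $\|x\cdot\nabla F_*\|_2\ll M$.

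Put $F=F_*(\cdot/\sqrt{2\rho})$ and $\tau=1/(1+z)$. Taking $\sigma=1$ and continuing analytically in $y$, we have
\[
H_\tau g_1(y)=R(\overline\omega,y)=u_1(w_0y)=H_1F(\sqrt{2\rho}\,w_0y),\qquad y\in\C^d .
\]
We rewrite this using the Bargmann transform $Bf(\eta)=\int f(x)e^{-\pi|x|^2+2\pi x\cdot\eta-\pi\eta^2/2}\,dx$. Set $y=\tau\eta$ and $\nu=\sqrt{2\rho}\,w_0\tau$. Since $2\rho\omega=1-z^2$, we have $\nu^2=(1-z)/(1+z)=2\tau-1$, and in particular $|\nu|=e^{-\alpha}$. By \eqref{eq:expand}, the identity above becomes
\[
Bf(\eta)=\tau^{d/2}BF(\nu\eta).
\]
The transform $B$ is injective, and $BP_kf$ is the homogeneous part of degree $k$ of $Bf$. Thus $P_kf=\tau^{d/2}\nu^kP_kF$, and Lemma~\ref{lem:dilation} yields
\begin{equation}\label{eq:L2}
\|P_kf\|_2\ll k^{-1/4}e^{-\alpha k}\max\big(\|e_af\|_2,\|e_a\widehat f\,\|_2\big).
\end{equation}
The implied constant is locally uniform in $a\in(0,1)$. If $f$ satisfies \eqref{eq:hardy} and $k$ is large, we apply \eqref{eq:L2} with $a-1/k$ in place of $a$. This changes $\alpha$ by $O(1/k)$, and the two norms are $O(k^{d/4})$. The upper bound follows.

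\vspace{3mm}
\emph{Sharpness.} Let $m$ be large, and let $Y$ be a homogeneous harmonic polynomial of degree $m$ with $|Y|\le1$ on the unit sphere. Put $\kappa=m+d/2$ and $n=\kappa/2-1$. Since $\mu_1=a+\rho>1$, the function
\[
A(\mu)=\mu_1+\mu_1^{-1}-\mu-\mu^{-1}
\]
is positive on the unit circle, and it vanishes at $\mu_1$. Define
\[
f(x)=Y(x)\int_{|u|\le\arccos a}e^{-\pi\mu|x|^2}\mu^{\kappa/2}(2\cos u-2a)^nA(\mu)\,du,\qquad\mu=e^{iu}.
\]
The Fourier transform of $Ye^{-\pi\mu|x|^2}$ is $(-i)^m\mu^{-\kappa}Ye^{-\pi|\xi|^2/\mu}$. Substituting $u\to-u$, we see that $\widehat f=(-i)^mf$.

To bound $f$, note that $\mu^{\kappa/2}(2\cos u-2a)^n\,du=-i\big((\mu-a)^2+\rho^2\big)^n\,d\mu$, which is holomorphic for $\Re\mu>a$. We move the contour to the semicircle $\mu=a+\rho e^{i\psi}$, $|\psi|\le\pi/2$. There $|(\mu-a)^2+\rho^2|=2\rho^2\cos\psi$ and $|A(\mu)|\ll|\sin\psi|$. With $v=\pi\rho|x|^2$ and $y=\cos\psi$, this gives
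\[
e_a(x)|f(x)|\ll\Big(\frac{2\rho}\pi\Big)^{m/2}I(v),\qquad I(v)=v^{m/2}\int_0^1e^{-vy}y^n\,dy .
\]
If $v\ge m/4$, then $I(v)\le\Gamma(\kappa/2)v^{-d/4}\ll m^{-1/2}(m/2e)^{m/2}$. If $v\le m/4$, then $I(v)\le(m/4)^{m/2}e^{-m/4}\int_0^1y^{d/4-1}dy$, which is exponentially smaller. Therefore
\begin{equation}\label{eq:exup}
\|e_af\|_\infty=\|e_a\widehat f\,\|_\infty\ll m^{-1/2}\Big(\frac{\rho m}{\pi e}\Big)^{m/2}.
\end{equation}

On the other hand, $h=Ye^{-\pi|x|^2}$ lies in the range of $P_m$. In polar coordinates one finds $\langle Ye^{-\pi\mu|x|^2},h\rangle=(2/(1+\mu))^\kappa\|h\|_2^2$ and, by Stirling's formula,
\[
\|h\|_2\asymp\|Y\|_{L^2(\mathbb S^{d-1})}\,m^{(d-1)/4}\Big(\frac m{2\pi e}\Big)^{m/2}.
\]
Keeping only $|u|\le m^{-1/2}$ in the following integral of a nonnegative function, we get
\[
\|P_mf\|_2\ge\|h\|_2\int_{|u|\le\arccos a}\frac{(2\cos u-2a)^n}{\cos^\kappa(u/2)}A(e^{iu})\,du\gg\|h\|_2\,m^{-1/2}(2-2a)^{m/2}.
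\]
Together with \eqref{eq:exup} and $(1-a)/\rho=e^{-2\alpha}$, this shows that
\[
\frac{\|P_mf\|_2}{\|e_af\|_\infty}\gg\|Y\|_{L^2(\mathbb S^{d-1})}\,m^{(d-1)/4}e^{-\alpha m}.
\]

It remains to choose $Y$. For $d=2$ take $(x_1+ix_2)^m$. In general, a standard random construction loses only a logarithm. Let $Y_1,\dots,Y_N$ be a real orthonormal basis of the harmonics of degree $m$, for the probability measure on the sphere, so that $\sum Y_j^2=N$ there. By Khintchine's inequality with $q=\log m$, some choice of signs gives a function $Y_*=N^{-1/2}\sum\pm Y_j$ with $\|Y_*\|_2=1$ and $\|Y_*\|_q\ll\sqrt q$. By Bernstein's inequality on great circles, $|Y_*|\ge\frac12\|Y_*\|_\infty$ on a cap of radius $1/(2m)$. Hence $\|Y_*\|_\infty\ll m^{(d-1)/q}\|Y_*\|_q\ll\sqrt{\log m}$, and we take $Y=Y_*/\|Y_*\|_\infty$.

Consequently, for $\gamma<(d-1)/4$ the operators $m^{-\gamma}e^{\alpha m}P_m$ are not uniformly bounded from the Banach space with norm $\max(\|e_af\|_\infty,\|e_a\widehat f\,\|_\infty)$ to $L^2$. The uniform boundedness principle provides a single $f$ on which they are unbounded. \qed

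\end{document}
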